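\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumptions}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{{\rm d}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ind}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Competing withdrawals in a diffusion model]{Uniqueness of the Markov equilibrium for competing withdrawals in a general diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several players withdraw from one diffusion process until it reaches zero, each at a rate limited by an individual state-dependent bound. We prove two uniqueness theorems for the Markov perfect equilibrium of this game. In the first, there are two players, or any number of players of two types. Their utilities and discount rates may differ, and the drift and the volatility may have any shape on bounded sets. In the second, there are arbitrarily many different players, who maximize their withdrawals under a common discount rate and the usual slope condition on the drift. The equilibrium then consists of refraction strategies, and its levels are the only solution of a finite system of smooth-fit conditions. An example shows that the first theorem fails for three types.
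\end{abstract}

\maketitle

\section{Introduction}

We study a game in which $N$ players draw on a common stock, modelled by a diffusion process, until it is exhausted. Each player maximizes the expected discounted utility of his or her own withdrawals. Whatever one player takes shortens the life of the stock for all of them. The stock may be a fish population, a reservoir, or the surplus of a firm with several claimants.

For one player with linear utility, this is de Finetti's problem with absolutely continuous controls. Gu\'erin, Mata, Renaud and Roch \cite{GMRR} solved it for a general diffusion with concave drift and a concave state-dependent bound on the rate, extending \cite{LR}; capital injections are added in \cite{GMRR2}. The optimal strategy is a refraction strategy: withdraw nothing below a certain level and as much as possible above it. However, the harvested stocks which motivate this model seldom have a sole owner. Their exploitation has been studied as a dynamic game since \cite{Clark,LM}, and the standard solution concept is the Markov perfect equilibrium.

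The main difficulty with this concept is uniqueness, without which the model makes no definite prediction. Deterministic games with one state variable can have a continuum of Markov equilibria, even with two identical players \cite{DS,TM}. With nondegenerate noise, existence follows from compactness arguments \cite{BG,Mannucci}. But an equilibrium solves a system of Hamilton--Jacobi--Bellman equations coupled through the gradients, and such a system has no comparison principle. Noise is known to give uniqueness in models which reduce to a single equation, such as \cite{HL}. We ask whether it does so when the players are different.

Two earlier papers are closest to this question. Ekstr\"om and Lindensj\"o \cite{EL} introduced the competitive version of de Finetti's problem, with constant bounds. They construct equilibria of threshold type, for equal and for unequal bounds, and show that the thresholds are ordered like the bounds. As far as we know, it has remained open whether there are other Markov equilibria. Georgiadis \cite{Georgiadis} studies a team which pushes a Brownian motion towards a target, and obtains uniqueness in that model for identical agents and for two asymmetric agents. See also \cite{BP} for a class of deterministic two-player games.

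Our first contribution, Theorem~\ref{thm:two}, is that for two types of players uniqueness is a general fact. No condition is placed on the size of the noise or of the discount rates, beyond the finiteness of the payoffs. The coefficients are only measurable, and apart from a condition at high stock levels the drift is arbitrary. In particular, a fish war between two different countries has exactly one Markov equilibrium for any growth law with a strong enough decline at high levels, with or without an Allee effect. Theorem~\ref{thm:three} shows that ``two'' cannot be replaced by ``three''.

Our second contribution, Theorem~\ref{thm:N}, is that in the model of \cite{GMRR} uniqueness nevertheless holds for any number of different players with a common discount rate. We first show that every Markov equilibrium consists of refraction strategies, and then that only one vector of levels is possible. No concavity is needed. In both theorems, uniqueness is among all profiles of Borel functions of the current state. We make no claim about equilibria in history-dependent strategies.

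The proof for two types rests on the observation that the difference of two equilibria solves a tridiagonal cooperative system of four equations. For regular systems of this kind, the number of sign changes in the solution vector cannot increase \cite{Schwarz,Smillie}. Our system is not Lipschitz, and may be discontinuous, so we give a direct argument guided by that principle. The proof for $N$ players starts from the one-player single-crossing argument of \cite{SLG}.

Section~\ref{sec:model} describes the game and states the results. Section~\ref{sec:analytic} collects properties shared by all equilibria. Refraction strategies are treated in Section~\ref{sec:refraction} and two types of players in Section~\ref{sec:two}. Section~\ref{sec:examples} contains examples, including the game with two equilibria. Standard estimates and the existence proof are in the appendices.

\section{Model, game and main results}\label{sec:model}

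Player $i\in\{1,\dots,N\}$ has a discount rate $q_i>0$, a bound function $F_i$ and a utility function $u_i(x,c)$, defined for $x\geq0$ and $0\leq c\leq F_i(x)$. A \emph{strategy} of player $i$ is a progressively measurable functional $\ell^i$ of the path of the stock $X$ such that $0\leq\ell^i_t\leq F_i(X_t)$. Under a profile $\ell=(\ell^1,\dots,\ell^N)$, the stock satisfies
\begin{equation}\label{eq:sde}
\diff X_t=\Big(\mu(X_t)-\sum_{j}\ell^j_t\Big)\diff t+\sigma(X_t)\,\diff W_t ,\qquad X_0=x\geq 0,
\end{equation}
up to time $\tau_0$, where $W$ is a Brownian motion and $\tau_b=\inf\{t\geq0\colon X_t\leq b\}$. The payoff of player $i$ is
\[
J_i(x,\ell)=\E_x\Big[\int_0^{\tau_0}e^{-q_it}u_i(X_t,\ell^i_t)\,\diff t\Big].
\]
Two players are of the same \emph{type} if they have the same triple $(q_i,F_i,u_i)$. The following conditions are in force throughout.

\begin{assump}\label{ass}
There are constants $C_0>0$ and $0\leq r<\min_iq_i$ with the following properties.
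\begin{enumerate}
\item The functions $\mu,\sigma,F_i$ are Borel, $\mu$ and $1/\sigma$ are locally bounded on $[0,\infty)$, and
\[
\mu(x)\leq C_0+rx,\qquad 0<\sigma(x)\leq C_0(1+x),\qquad 0\leq F_i(x)\leq C_0(1+x).
\]
\item Each $u_i$ is Borel, continuous and concave in $c$, and $|u_i(x,c)|\leq C_0(1+x)$. The function $\bar u_i(x)=\max_cu_i(x,c)$ is nonnegative, nondecreasing and not identically zero.
\item There is $\bar x\geq0$ such that one of the following holds on $[\bar x,\infty)$:
\begin{enumerate}
\item[(a)] $\mu(x)-rx$ is continuous and nonincreasing and, for all $i$, $u_i(x,c)=c$ and $F_i$ is continuous and nondecreasing;
\item[(b)] for some $\pi>0$ and all $i$, $u_i(x,c)-\pi c$ is strictly increasing in $c$ and $\bar u_i(x)+\pi\mu(x)\leq0$.
\end{enumerate}
\end{enumerate}
\end{assump}

Condition (3) concerns high stock levels only. Alternative (a) suits surplus models, and (b) suits populations which decline when they are too large. For every profile, \eqref{eq:sde} has a nonexplosive weak solution, unique in law, and the payoffs are finite; see Appendix~\ref{app:linear}.

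We speak of the \emph{dividend model} when (3)(a) holds with $\bar x=0$ and each $F_i$ is positive on $(0,\infty)$. This includes the setting of \cite{GMRR}, where $\sigma$ is Lipschitz and bounded away from zero, $\mu$ is concave with $\mu'(0+)$ less than the discount rate, and the bound is concave and nondecreasing (and not identically zero).

\subsection*{Markov strategies, refraction strategies and differential operators}

A \emph{Markov strategy} has the form $\ell^i_t=a_i(X_t)$, with $a_i$ Borel and $0\leq a_i\leq F_i$. We identify Markov strategies which agree Lebesgue-almost everywhere. The \emph{refraction strategy} at level $b_i\in[0,\infty)$ is $a_i(x)=F_i(x)\Ind_{\{x\geq b_i\}}$.

A Markov profile $a=(a_1,\dots,a_N)$ is a Markov perfect equilibrium, or simply an \emph{equilibrium}, if for no initial state can a player obtain a higher payoff by changing to another strategy, Markov or not. Given a Markov profile, we write
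\[
V_i=J_i(\cdot,a),\qquad A=\sum_ja_j,\qquad A_{-i}=A-a_i .
\]

A \emph{total rate} is any Borel function $A$ with $0\leq A\leq\sum_jF_j$. Its generator and scale density are
\[
\Gen_A=\frac{\sigma^2}{2}\frac{\diff^2}{\diff x^2}+(\mu-A)\frac{\diff}{\diff x},\qquad
s_A(x)=\exp\Big(-\int_0^x\rho\,(\mu-A)\Big),\qquad\text{where }\rho=\frac2{\sigma^2}.
\]
Thus $(v'/s_A)'=(\rho/s_A)\Gen_Av$. Let $\cW$ be the set of $v\in C^1([0,\infty))$ of at most linear growth such that $v'$ is locally Lipschitz. Relations involving Markov strategies, or derivatives of Lipschitz functions, are understood almost everywhere.

The main results are the next three theorems.

\begin{theorem}\label{thm:two}
Under Assumptions~\ref{ass}, an equilibrium exists. Suppose that there are at most two types of players, and that $u_i$ is strictly concave in $c$ for every player $i$ who is the only one of his or her type. Then there is exactly one equilibrium.
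\end{theorem}

\begin{theorem}\label{thm:N}
Consider the dividend model, with any number of players.
\begin{enumerate}
\item Every equilibrium consists of refraction strategies. The refraction strategies at levels $b_1,\dots,b_N$ form an equilibrium if and only if their payoffs satisfy, for each $i$,
\begin{equation}\label{eq:fit}
b_i>0\text{ and }V_i'(b_i)=1,\qquad\text{or}\qquad b_i=0\text{ and }V_i'(0)\leq1 .
\end{equation}
\item If $q_1=\dots=q_N$, there is exactly one equilibrium. Its levels satisfy $b_i\leq b_j$ whenever $F_i\leq F_j$.
\item If there are at most two types, there is exactly one equilibrium, whatever the discount rates.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
There is a three-player game satisfying Assumptions~\ref{ass}, with a common discount rate and utilities strictly concave in $c$, which has at least two equilibria.
\end{theorem}

The strict concavity in Theorem~\ref{thm:two} only excludes a degeneracy which already occurs for $N=1$; see Remark~\ref{rem:strict}. We do not know whether uniqueness holds in the dividend model with three or more types and unequal discount rates.

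\section{Analytical properties of equilibrium payoffs}\label{sec:analytic}

In this section $q$ is any one of the $q_i$. The first lemma is standard and is proved in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
Let $T_n=n\wedge\inf\{t\colon X_t\geq n\}$.
\begin{enumerate}
\item For every profile $\ell$, every $v\in\cW$ and $0\leq b\leq x$,
\begin{equation}\label{eq:dynkin}
v(x)=v(b)\,\E_x[e^{-q\tau_b}]+\lim_{n\to\infty}\E_x\Big[\int_0^{\tau_b\wedge T_n}e^{-qt}\Big((q-\Gen_0)v(X_t)+v'(X_t)\sum_j\ell^j_t\Big)\diff t\Big].
\end{equation}
\item Let $X$ be controlled at a total rate $A$, and let $g$ be Borel with $|g(x)|\leq C_0(1+x)$. Then $v(x)=\E_x[\int_0^{\tau_0}e^{-qt}g(X_t)\diff t]$ is the only solution in $\cW$ of $(\Gen_A-q)v=-g$ with $v(0)=0$. The bound on $|v(x)|/(1+x)$, and the local bounds on $v'$ and $v''$, are uniform in $A$ and $g$.
\end{enumerate}
\end{lemma}

In particular, the payoffs of a Markov profile belong to $\cW$ and satisfy
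\begin{equation}\label{eq:ode}
(\Gen_A-q_i)V_i+u_i(x,a_i(x))=0,\qquad V_i(0)=0 .
\end{equation}
We use the maximum principle in the following form.

\begin{lemma}\label{lem:mp}
Let $A$ be a total rate, and let $v\in\cW$ satisfy $(\Gen_A-q)v\geq0$ on a closed interval $I$. Let $b\in I$ with $v(b)\geq0$.
\begin{enumerate}
\item If $v'(b)\geq0$, then $v$ and $v'/s_A$ are nondecreasing on $I\cap[b,\infty)$. If $v'(b)\leq0$, then $v$ is nonincreasing and $v'/s_A$ is nondecreasing on $I\cap[0,b]$.
\item If $I=[b,\infty)$ and $v'(b)\geq0$, then $v=0$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $y=v'/s_A$, we have $v'=s_Ay$ and $y'\geq(q\rho/s_A)v$. If $y(b)\geq0$, Gronwall's lemma applied to $v^-+y^-$ gives $v,y\geq0$ to the right of $b$. If $y(b)\leq0$, the same lemma applied backwards to $v^-+y^+$ gives $v\geq0\geq y$ to the left of $b$. This proves (1). In case (2), part (1) and \eqref{eq:dynkin} give $v(b)\leq v(x)\leq v(b)\E_x[e^{-q\tau_b}]$ for $x>b$. The last expectation is less than $1$, so $v=0$ on $I$.
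\end{proof}

Define the Hamiltonian of player $i$ by
\[
H_i(x,p)=\max_{0\leq c\leq F_i(x)}\{u_i(x,c)-cp\}.
\]
It is nonincreasing and $F_i(x)$-Lipschitz in $p$, and $H_i(x,0)=\bar u_i(x)$. The smallest maximizer is a Borel function of $(x,p)$. If $c$ and $\tilde c$ are maximizers for $p$ and $\tilde p$, adding the two optimality inequalities gives
\begin{equation}\label{eq:monotone}
(c-\tilde c)(p-\tilde p)\leq0 .
\end{equation}

\begin{proposition}\label{prop:hjb}
A Markov profile $a$ is an equilibrium if and only if, for every $i$,
\begin{equation}\label{eq:best}
u_i(x,a_i(x))-a_i(x)V_i'(x)=H_i(x,V_i'(x))\quad\text{for almost every }x.
\end{equation}
In that case,
\begin{equation}\label{eq:hjb}
(\Gen_{A_{-i}}-q_i)V_i+H_i(x,V_i')=0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ode}, conditions \eqref{eq:best} and \eqref{eq:hjb} are equivalent. Suppose that they hold and that player $i$ changes to $\ell^i$. In \eqref{eq:dynkin}, with $v=V_i$ and $b=0$, the integrand is then at least $e^{-q_it}u_i(X_t,\ell^i_t)$. So the new payoff is at most $V_i$.

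Conversely, let $a$ be an equilibrium. Let $\hat a_i(x)$ be the smallest maximizer in $H_i(x,V_i'(x))$, let $\hat A=A_{-i}+\hat a_i$, and let $\hat V_i$ be the payoff from changing to $\hat a_i$. The function $e=(\Gen_{\hat A}-q_i)V_i+u_i(x,\hat a_i)$ is the right side of \eqref{eq:best} minus its left side, so $e\geq0$. By \eqref{eq:dynkin}, $V_i\leq\hat V_i$. Since $a$ is an equilibrium, $V_i=\hat V_i$, and \eqref{eq:ode} for $\hat V_i$ gives $e=0$.
\end{proof}

Existence of an equilibrium follows from this characterization and a fixed point theorem; see Appendix~\ref{app:existence}. Next we show that every player strictly prefers a larger stock, however irregular the strategies of the others may be.

\begin{proposition}\label{prop:increasing}
In every equilibrium, $V_i'>0$ on $[0,\infty)$ for all $i$.
\end{proposition}

\begin{proof}
We can write $H_i(x,V_i')=\bar u_i-\theta V_i'$ with $\theta$ Borel and $0\leq\theta\leq F_i$. Hence $(\Gen_{\hat A}-q_i)V_i=-\bar u_i$ for the total rate $\hat A=A_{-i}+\theta$, and $V_i\geq0$ by Lemma~\ref{lem:linear}.

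Suppose that $V_i'(b)\leq0$. Since $\bar u_i$ is nondecreasing, $v=\bar u_i(b)/q_i-V_i$ satisfies $(\Gen_{\hat A}-q_i)v\geq0$ on $[b,\infty)$. Lemma~\ref{lem:mp}(2) excludes $v(b)>0$, so $q_iV_i(b)\geq\bar u_i(b)$. Therefore Lemma~\ref{lem:mp}(1) applies to $V_i-V_i(b)$ on $[0,b]$, and gives $V_i(b)\leq V_i(0)=0$. Now Lemma~\ref{lem:mp}(2) applies to $-V_i$, and shows that $V_i=0$ on $[b,\infty)$. Then $\bar u_i=0$ almost everywhere on $[b,\infty)$, contrary to Assumptions~\ref{ass}(2).
\end{proof}

\begin{proposition}\label{prop:type}
In every equilibrium, players of the same type have the same payoff and the same strategy.
\end{proposition}

\begin{proof}
Let $i$ and $j$ have type $(q,F,u)$, and put $v=V_i-V_j$. Where $v'>0$, we have $a_i\leq a_j$ by \eqref{eq:monotone}, and so
\[
(\Gen_A-q)v=u(x,a_j)-u(x,a_i)\geq(a_j-a_i)V_j'\geq0 .
\]
If $v$ is positive somewhere, there is a point $b$ with $v(b)>0$ and $v'(b)>0$. By Lemma~\ref{lem:mp}(1), $v'$ has no first zero after $b$. This contradicts Lemma~\ref{lem:mp}(2). By symmetry, $V_i=V_j$. Then $u(x,a_i)=u(x,a_j)$ by \eqref{eq:ode}, and $a_i=a_j$ by \eqref{eq:best} and Proposition~\ref{prop:increasing}.
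\end{proof}

\begin{lemma}\label{lem:tailb}
Under Assumptions~\ref{ass}(3)(b), every equilibrium satisfies $a_i=F_i$ on $[\bar x,\infty)$ for all $i$.
\end{lemma}

\begin{proof}
The function $\bar u_i+\pi\mu$ is bounded above on $[0,\infty)$. So $\phi(x)=\pi x+C$ satisfies $(q_i-\Gen_A)\phi\geq\bar u_i$ for large $C$, and $V_i\leq\phi$ by \eqref{eq:dynkin}. On $[\bar x,\infty)$ we have $\mu\leq0$, and wherever $V_i'\geq\pi$ on this half-line,
\[
\tfrac12\sigma^2V_i''=q_iV_i-u_i(x,a_i)+(A-\mu)V_i'\geq-\bar u_i-\pi\mu\geq0 .
\]
If $V_i'(x_0)>\pi$ for some $x_0\geq\bar x$, it follows that $V_i'\geq V_i'(x_0)$ on $[x_0,\infty)$, which contradicts $V_i\leq\phi$. Thus $V_i'\leq\pi$ on $[\bar x,\infty)$, and the only maximizer in \eqref{eq:best} is $F_i(x)$.
\end{proof}

\section{Refraction strategies}\label{sec:refraction}

In this section Assumptions~\ref{ass}(3)(a) hold. For a Markov profile, put $y_i=(V_i'-1)/s_A$. On $[\bar x,\infty)$, equation \eqref{eq:ode} becomes
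\begin{equation}\label{eq:y}
y_i'=\frac{\rho}{s_A}\big(q_iV_i-\mu+A_{-i}\big),
\end{equation}
and \eqref{eq:best} says that $a_i=0$ where $y_i>0$ and $a_i=F_i$ where $y_i<0$. Since $\mu(x)-rx$ is nonincreasing and $r<q_i$,
\begin{equation}\label{eq:local}
q_iV_i-\mu\text{ is strictly increasing near every point of }[\bar x,\infty)\text{ at which }y_i\geq0 ,
\end{equation}
where neighbourhoods are taken in $[\bar x,\infty)$.

If $A_{-i}$ is nondecreasing, these facts lead quickly to a refraction strategy for player $i$. In an arbitrary equilibrium, however, the players might take turns or use intermediate rates. To exclude this we need a bound on their joint payoff and an elementary crossing lemma.

\begin{lemma}\label{lem:total}
There are $\vartheta<1$ and $C$ such that $\sum_iV_i(x)\leq\vartheta x+C$ for every Markov profile.
\end{lemma}

\begin{proof}
Let $q=\min_iq_i$ and $C_1=NC_0(1+\bar x)$. Since $u_i(x,c)\leq c+C_1/N$, we have $\sum_iV_i(x)\leq\E_x[\int_0^{\tau_0}e^{-qt}(A(X_t)+C_1)\diff t]$. For $\phi(x)=\vartheta x+C$ with $0<\vartheta<1$,
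\[
(q-\Gen_A)\phi-A-C_1\geq\vartheta(q-r)x-(1-\vartheta)NC_0(1+x)+qC-C_0-C_1 .
\]
This is nonnegative if $\vartheta$ is close to $1$ and $C$ is large. Apply \eqref{eq:dynkin} to $\phi$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $y$ be locally Lipschitz on $[x_0,x_1)$, with $y(x_0)\leq0$. Suppose that on $(x_0,x_1)$ we have $y'\leq h\Gamma$, where $h>0$ and $\Gamma$ is upper semicontinuous, and that $\Gamma<0$ at every point of $(x_0,x_1)$ where $y\geq0$. Then $y<0$ on $(x_0,x_1)$.
\end{lemma}

\begin{proof}
The function $y^+$ is nonincreasing, so $y\leq0$. Near a zero of $y$ in $(x_0,x_1)$ we would have $\Gamma<0$. Then $y$ would be strictly decreasing there, and positive just before that zero.
\end{proof}

\begin{proposition}\label{prop:threshold}
Let $a$ be an equilibrium. For each $i$ there is $b_i\in[\bar x,\infty)$ such that $V_i'>1$ on $[\bar x,b_i)$ and $V_i'<1$ on $(b_i,\infty)$. Moreover,
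\begin{equation}\label{eq:growth}
q_iV_i<\mu-A\quad\text{on }(\bar x,b_i).
\end{equation}
\end{proposition}

\begin{proof}
On $[\bar x,\infty)$, define
\[
\Gamma_i=q_iV_i-\mu+\sum_{j\neq i}F_j\Ind_{\{y_j\leq0\}},\qquad
\cB=\bigcup_i\{y_i\geq0,\ \Gamma_i\geq0\}.
\]
Each $\Gamma_i$ is upper semicontinuous, so $\cB$ is closed. By \eqref{eq:y}, $y_i'\leq(\rho/s_A)\Gamma_i$. We show that $\cB$ is empty.

By Lemma~\ref{lem:total}, there are arbitrarily large points at which $\sum_iV_i'<1$. At such a point all $y_i$ are negative, by Proposition~\ref{prop:increasing}, so the point is not in $\cB$. Hence, if $\cB$ is not empty, there is $x_0\in\cB$ such that some interval $I=(x_0,x_1)$ does not meet $\cB$. Choose $i$ with $y_i(x_0)\geq0$ and $\Gamma_i(x_0)\geq0$.

By Lemma~\ref{lem:cross}, every player $j$ with $y_j(x_0)\leq0$ has $y_j<0$ on $I$, and so $a_j=F_j\geq F_j(x_0)$ on $I$. After shortening $I$, we obtain from \eqref{eq:local} that
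\[
\Gamma_i\geq q_iV_i-\mu+A_{-i}>\Gamma_i(x_0)\geq0\quad\text{almost everywhere on }I .
\]
By \eqref{eq:y}, $y_i>0$ on $I$. So almost every point of $I$ is in $\cB$, a contradiction.

Now let $b_i=\inf\{x\geq\bar x\colon y_i(x)\leq0\}$, which is finite. As $\cB$ is empty, Lemma~\ref{lem:cross} gives $y_i<0$ on $(b_i,\infty)$. On $(\bar x,b_i)$ we have $\Gamma_i<0$ and $A_{-i}=A$, which gives \eqref{eq:growth}.
\end{proof}

With a common discount rate, the players who are not yet withdrawing have proportional payoffs. The next lemma compares them with the other players.

\begin{lemma}\label{lem:R}
In the dividend model with a common discount rate $q$, consider an equilibrium with levels $b_1,\dots,b_N$, and put
\[
R_i=\frac{V_i}{\max(V_i',1)} .
\]
If $0<x\leq b_k$, then $R_i(x)\leq R_k(x)$ for every $i$.
\end{lemma}

\begin{proof}
On $(0,b_k)$, \eqref{eq:growth} and $V_k'>1$ give $\frac12\sigma^2V_k''=qV_k-(\mu-A)V_k'<0$. So $R_k=V_k/V_k'$ satisfies $R_k'=1-V_kV_k''/(V_k')^2\geq1$ there.

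On $[0,b_i\wedge b_k]$, the functions $V_i$ and $V_k$ solve the same homogeneous equation and vanish at $0$. Hence $R_i=R_k$ on this interval. If $b_i<x\leq b_k$, then $V_i(b_i)=R_k(b_i)$, because either $V_i'(b_i)=1$ or $b_i=0$. Therefore
\[
R_i(x)=V_i(x)\leq V_i(b_i)+x-b_i\leq R_k(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:N}, parts (1) and (2)}

By Proposition~\ref{prop:threshold} with $\bar x=0$, every equilibrium consists of refraction strategies whose levels satisfy \eqref{eq:fit}.

Conversely, take refraction strategies satisfying \eqref{eq:fit}, and fix $i$. The function $A_{-i}$ is nondecreasing, and $\Gamma=q_iV_i-\mu+A_{-i}$ is upper semicontinuous. Suppose that $y_i\geq0$ and $\Gamma\geq0$ at some point. By \eqref{eq:y} and \eqref{eq:local}, both functions increase from that point on. Then $V_i'\geq1$ on a half-line, which contradicts Lemma~\ref{lem:total} because all payoffs are nonnegative. So Lemma~\ref{lem:cross} applies: $y_i$ is negative to the right of any point where it is nonpositive. With \eqref{eq:fit}, this gives $y_i>0$ on $[0,b_i)$ and $y_i<0$ on $(b_i,\infty)$. Thus \eqref{eq:best} holds, and (1) is proved.

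Now let the discount rate $q$ be common. An equilibrium exists by Appendix~\ref{app:existence}. Suppose that $a$ and $\tilde a$ are two equilibria, with vectors of levels $b\neq\tilde b$. A tilde marks the quantities attached to $\tilde a$. Put $D_i=\tilde V_i-V_i$. Using $H_i(x,V_i')\geq u_i(x,\tilde a_i)-\tilde a_iV_i'$ in \eqref{eq:hjb}, and \eqref{eq:ode} for $\tilde V_i$, we get
\begin{equation}\label{eq:D}
(\Gen_{\tilde A}-q)D_i\geq(\tilde A_{-i}-A_{-i})V_i' .
\end{equation}

Let $\xi$ be the largest of the numbers $\max(b_i,\tilde b_i)$ over those $i$ with $b_i\neq\tilde b_i$. Exchanging the equilibria if necessary, we have $\xi=b_k>\tilde b_k$ for some $k$. Let $\gamma$ be the largest of the numbers $\tilde b_j$ with $\tilde b_j>b_j$, and let $\gamma=0$ if there is none. Then $\gamma\leq\xi$. We have $a=\tilde a$ on $(\xi,\infty)$, and $a_i\leq\tilde a_i$ on $(\gamma,\infty)$ for all $i$. By \eqref{eq:ode} and \eqref{eq:D},
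\[
(\Gen_{\tilde A}-q)D_i=0\text{ on }[\xi,\infty),\qquad(\Gen_{\tilde A}-q)D_i\geq0\text{ on }[\gamma,\infty).
\]

Consider player $k$. We have $D_k'(\xi)=\tilde V_k'(\xi)-1<0$, so Lemma~\ref{lem:mp}(2), applied to $-D_k$, shows that $D_k(\xi)>0$. By Lemma~\ref{lem:mp}(1), $D_k(\gamma)>0>D_k'(\gamma)$. It follows that $\gamma>0$ and
\[
R_k(\gamma)<\tilde R_k(\gamma).
\]
Since $\gamma>0$, there is a player $j$ with $\gamma=\tilde b_j>b_j$. For this player $D_j'(\gamma)=1-V_j'(\gamma)>0$, so $D_j(\gamma)<0$ by Lemma~\ref{lem:mp}(2). Both derivatives $V_j'(\gamma)$ and $\tilde V_j'(\gamma)$ are at most $1$, and hence
\[
\tilde R_j(\gamma)<R_j(\gamma).
\]
But $\gamma\leq b_k$ and $\gamma\leq\tilde b_j$. Lemma~\ref{lem:R}, applied to each equilibrium, now gives
\[
R_k(\gamma)<\tilde R_k(\gamma)\leq\tilde R_j(\gamma)<R_j(\gamma)\leq R_k(\gamma).
\]
This contradiction proves uniqueness.

Finally, suppose that $F_i\leq F_j$ and $b_i>b_j$. The function $v=V_i-V_j$ satisfies $(\Gen_A-q)v=F_j-F_i\geq0$ on $[b_i,\infty)$. Also $v'(b_i)>0$, and $v(b_i)=R_i(b_i)-R_j(b_i)\geq0$ by Lemma~\ref{lem:R}. This contradicts Lemma~\ref{lem:mp}(2). \qed

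\section{Two types of players}\label{sec:two}

Suppose that there are two types, with $n_1\geq1$ and $n_2\geq1$ members. By Proposition~\ref{prop:type}, we may index strategies and payoffs by the type $i\in\{1,2\}$. Let $a$ and $\tilde a$ be two equilibria. We take their differences with opposite signs for the two types:
\[
v_1=V_1-\tilde V_1,\qquad v_2=\tilde V_2-V_2,\qquad\alpha_1=\tilde a_1-a_1,\qquad\alpha_2=a_2-\tilde a_2,\qquad z_i=\frac{v_i'}{\tilde V_i'} .
\]
By Proposition~\ref{prop:increasing}, $z_i$ is locally Lipschitz and has the sign of $v_i'$.

By Lemma~\ref{lem:tailb} or Proposition~\ref{prop:threshold}, there is $L>0$ such that $a_i=\tilde a_i=F_i$ on $[L,\infty)$. On this half-line $v_i$ solves a homogeneous equation, so Lemma~\ref{lem:mp}(2) applies to $v_i$ and to $-v_i$. Thus, for $i=1,2$,
\begin{equation}\label{eq:bc}
v_i(0)=0,\qquad\text{and either}\quad v_i(L)z_i(L)<0\quad\text{or}\quad v_i(L)=z_i(L)=0 .
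\end{equation}

Subtracting the two versions of \eqref{eq:hjb} gives
\[
v_1''=\rho\Big[q_1v_1-\big(H_1(x,V_1')-H_1(x,\tilde V_1')\big)-(\mu-A_{-1})v_1'+(A_{-1}-\tilde A_{-1})\tilde V_1'\Big],
\]
where $A_{-1}=(n_1-1)a_1+n_2a_2$. There is a similar identity for $v_2$. Since $H_i$ is Lipschitz in $p$, we obtain on $[0,L]$
\begin{equation}\label{eq:system}
\begin{aligned}
z_1'&=\beta_1z_1+\kappa_1v_1+\rho\,\big(n_2\alpha_2-(n_1-1)\alpha_1\big),\\
z_2'&=\beta_2z_2+\kappa_2v_2+\rho\,\big(n_1\alpha_1-(n_2-1)\alpha_2\big).
\end{aligned}
\end{equation}
Here $\beta_i$ and $\kappa_i=q_i\rho/\tilde V_i'>0$ are bounded. By \eqref{eq:monotone},
\begin{equation}\label{eq:sign}
\alpha_iz_i\geq0 .
\end{equation}

So in the chain $(v_1,z_1,z_2,v_2)$ each entry is pushed towards the signs of its neighbours. The boundary conditions suggest at most one sign change along the chain near $0$, and at least two near $L$. This is what the principle of \cite{Schwarz,Smillie} forbids. We cannot quote that principle, because the ratios $\alpha_i/z_i$ need not be integrable.

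\begin{proposition}\label{prop:chain}
Suppose that
\begin{equation}\label{eq:lone}
\text{if }n_i=1,\text{ then }\alpha_i=0\text{ almost everywhere on }\{z_i=0\}.
\end{equation}
Then $v_1=v_2=0$ on $[0,L]$.
\end{proposition}

\begin{proof}
Conditions \eqref{eq:bc}--\eqref{eq:lone} are preserved by exchanging the indices, and by changing the signs of all the $v_i,z_i,\alpha_i$. Below, $C$ denotes constants which do not depend on the small parameter $\delta$.

We first observe that, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq:obs}
\alpha_i\geq0\quad\text{almost everywhere on }\{z_i>0\}\cup\{z_i=0,\ z_j>0,\ v_i\geq0\}.
\end{equation}
On the first set this is \eqref{eq:sign}. On the second it is \eqref{eq:lone} if $n_i=1$. If $n_i\geq2$, we use the fact that $z_i'=0$ almost everywhere on $\{z_i=0\}$. On the second set this gives $\rho(n_i-1)\alpha_i=\kappa_iv_i+\rho n_j\alpha_j\geq0$.

\medskip
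\emph{Step 1: there is no point at which $v_1,v_2,z_1,z_2\geq0$ and $z_1+z_2>0$.}
Let $P$ be the set of such points. By \eqref{eq:bc}, $L\notin P$. Let $x_0\in P$ with, say, $z_1(x_0)>0$. On a right neighbourhood of $x_0$ we have $z_1>0$, $v_1\geq0$ and $\alpha_1\geq0$. In this neighbourhood $z_2'\geq\beta_2z_2+\kappa_2v_2$ wherever $z_2<0$. Hence $(z_2^-+v_2^-)'\leq C(z_2^-+v_2^-)$, so $z_2,v_2\geq0$ and the neighbourhood lies in $P$.

On any interval contained in $P$, adding the equations \eqref{eq:system} and using \eqref{eq:obs} gives
\[
(z_1+z_2)'\geq-C(z_1+z_2)+\rho(\alpha_1+\alpha_2)\geq-C(z_1+z_2).
\]
So the right endpoint of the interval is in $P$ too. These two facts give $[x_0,L]\subset P$, a contradiction.

\medskip
\emph{Step 2: there is no point at which $v_1>0\geq v_2$ and $z_1<0<z_2$.}
Move to the left from such a point $x_0$. As long as $z_1<0<z_2$, we have $v_1\geq v_1(x_0)$, $v_2\leq0$ and $\alpha_1\leq0\leq\alpha_2$. By \eqref{eq:system}, $|z_i|'\leq C|z_i|$ for $i=1,2$. So neither $z_i$ can reach zero as we move left. It follows that $v_1(0)\geq v_1(x_0)>0$, contrary to \eqref{eq:bc}.

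\medskip
\emph{Step 3: $v_1v_2\leq0$ on $[0,L]$.}
Otherwise, let $x_0$ be the left endpoint of a component of $\{v_1v_2>0\}$. By symmetry, we may assume that $v_2(x_0)=0$ and that $v_1,v_2>0$ on $(x_0,x_0+\delta]$ for small $\delta$. Let $m$ be the maximum of $z_2$ on $[x_0,x_0+\delta]$, attained at $x_1$. Then $m>0$, and $v_2\leq C\delta m$ on this interval. By Step 1, $z_1(x_1)<0$.

Move to the left from $x_1$ towards $x_0$. As long as $z_1<0<z_2$, \eqref{eq:system} gives
\[
|z_1|'\leq C|z_1|,\qquad z_2'\leq\beta_2z_2+\kappa_2v_2\leq Cm .
\]
So $z_1$ stays negative and $z_2\geq(1-C\delta)m$. For small $\delta$ we conclude that $z_1(x_0)<0<z_2(x_0)$. Since $v_1$ is positive to the right of $x_0$ and $z_1(x_0)<0$, we have $v_1(x_0)>0=v_2(x_0)$. This contradicts Step 2.

\medskip
\emph{Step 4: $v_1v_2\geq0$ on $[0,L]$.}
Otherwise, let $x_0$ be the right endpoint of a component of $\{v_1v_2<0\}$. By \eqref{eq:bc} and Step 2, $v_1(L)v_2(L)<0$ is impossible, so $v_1v_2$ vanishes at $x_0$. By symmetry, we may assume that $v_2(x_0)=0$ and that $v_1>0>v_2$ on $I=[x_0-\delta,x_0)$ for small $\delta$. By Step 2,
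\begin{equation}\label{eq:imp}
z_1\geq0\text{ at every point of }I\text{ where }z_2>0 .
\end{equation}
Such points accumulate at $x_0$. So $z_1(x_0),z_2(x_0)\geq0$, and both vanish by Step 1.

Let $m>0$ be the maximum of $z_2$ on $I$, attained at $x_1$. Then $v_2\geq-C\delta m$ on $I$. Put
\[
Z=(n_2-1)z_1+n_2z_2 .
\]
We have $Z(x_1)\geq m$ and $Z(x_0)=0$. Let $x_2$ be the first zero of $Z$ after $x_1$. By \eqref{eq:imp}, at each point of $[x_1,x_2)$ either $z_1>0$ or $z_1=0<z_2$. So $\alpha_1\geq0$ on $[x_1,x_2)$ by \eqref{eq:obs}. Wherever $z_2<0$ on this interval we therefore have $z_2'\geq\beta_2z_2-C\delta m$, which gives $z_2^-\leq C\delta m$.

In the equation for $Z$, the terms in $\alpha_2$ cancel:
\[
Z'=(n_2-1)(\beta_1z_1+\kappa_1v_1)+n_2(\beta_2z_2+\kappa_2v_2)+\rho(n_1+n_2-1)\alpha_1 .
\]
On $[x_1,x_2)$ we have $(n_2-1)|z_1|+n_2|z_2|=Z+2n_2z_2^-$, and so $Z'\geq-CZ-C\delta m$. Hence $Z(x_2)\geq(e^{-C\delta}-C\delta^2)m$, which is positive for small $\delta$. This is a contradiction.

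\medskip
\emph{Step 5.} We now know that $v_1v_2=0$ on $[0,L]$. Suppose that one of the two functions is not identically zero; by symmetry, say that $v_1$ is positive somewhere. Then $v_1>0$ and $z_1>0$ at some point. Near that point $v_2=0$, and so $z_2=0$. This contradicts Step 1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two} and of Theorem~\ref{thm:N}(3)}

Existence is proved in Appendix~\ref{app:existence}. Let $a$ and $\tilde a$ be equilibria. On $\{z_i=0\}$, the rates $a_i(x)$ and $\tilde a_i(x)$ maximize the same function of $c$. They are equal if $u_i$ is strictly concave in $c$. In the dividend model they are equal unless $V_i'(x)=1$, which happens at one point at most by Proposition~\ref{prop:threshold}. So \eqref{eq:lone} holds under the hypotheses of either theorem.

With two types, Proposition~\ref{prop:chain} gives $v_i=z_i=0$ on $[0,L]$. Then \eqref{eq:system} is a homogeneous linear system for $(\alpha_1,\alpha_2)$. It is nonsingular, since $n_1n_2-(n_1-1)(n_2-1)>0$. Hence $a=\tilde a$ on $[0,L]$, and therefore on $[0,\infty)$.

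With one type, the same computation gives \eqref{eq:bc} and \eqref{eq:sign} for $i=1$, together with
\[
z_1'=\beta_1z_1+\kappa_1v_1-\rho(n_1-1)\alpha_1 .
\]
Suppose that $v_1>0$ and $z_1>0$ at some point. Gronwall's lemma applied to $v_1^-+z_1^-$ gives $z_1\geq0$ from there on. Then $v_1(L)>0$ and $z_1(L)\geq0$, contrary to \eqref{eq:bc}. So $v_1\leq0$ on $[0,L]$, and $v_1=0$ by symmetry. Finally $\alpha_1=0$, by the equation if $n_1\geq2$ and by \eqref{eq:lone} if $n_1=1$. \qed

\section{Examples}\label{sec:examples}

\subsection{Fish wars}

Let $\sigma(x)=\sqrt{\sigma_0+\sigma_1x}$ with $\sigma_0>0$ and $\sigma_1\geq0$, as in the logistic-type example of \cite{GMRR}. Let $\mu$ be any continuous function with $\mu(x)/x\to-\infty$. This covers logistic growth, and also growth with an Allee effect, such as $\mu(x)=x(x-x_*)(1-x)$ with $0<x_*<1$. Consider either of the following specifications:
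\begin{itemize}
\item $F_i$ is a positive constant and $u_i(x,c)=c^{\gamma_i}$ with $0<\gamma_i<1$;
\item $F_i(x)=E_ix$, and an effort $e\in[0,E_i]$ gives the catch $c=ex$ and the profit $p_iex-k_ie-d_ie^2$, with positive constants (and $u_i(0,0)=0$). This is the fishery of \cite{Clark} with convex costs.
\end{itemize}
Assumptions~\ref{ass} hold with alternative (3)(b) and $\pi$ small. By Theorem~\ref{thm:two}, two players, or two fleets of identical vessels, have exactly one equilibrium for all values of the parameters, however small the noise.

\subsection{When the bounds are constant}

Take the dividend model with a common rate $q$ and constants $F_1\leq\dots\leq F_N$, as in \cite{EL}. Then $b_1\leq\dots\leq b_N$. Suppose that $b_N>0$. For the equilibrium process, put
\[
\varphi(x)=\E_x[e^{-q\tau_0}],\qquad S=-\varphi/\varphi',\qquad R=V_N/V_N' .
\]
Here $\varphi$ is positive and $(\Gen_A-q)\varphi=0$, so $S>0$ by Lemma~\ref{lem:mp}(2). On $[0,b_N]$,
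\begin{equation}\label{eq:riccati}
R'=1+\rho R(\mu-A-qR),\qquad S'=-1+\rho S(\mu-A+qS).
\end{equation}
Thus $(R+S)'=\rho(R+S)(\mu-A-qR+qS)$, which is positive by \eqref{eq:growth}.

On $[b_i,\infty)$, the function $F_i/q-V_i$ is a multiple of $\varphi$, so $F_i/q=V_i+SV_i'$. Together with \eqref{eq:fit} and Lemma~\ref{lem:R}, this shows that, for $0<x\leq b_N$,
\[
\text{player $i$ withdraws at }x\quad\Longleftrightarrow\quad F_i\leq q\big(R(x)+S(x)\big).
\]
A single increasing index therefore determines the behaviour of all the players.

If $\mu$ and $\sigma$ are constant as well, no fixed point has to be computed. Let $\theta$ be the positive root of $\frac12\sigma^2\theta^2-(\mu-\sum_jF_j)\theta=q$. If $\theta F_N\leq q$, then \eqref{eq:fit} holds with all levels equal to zero. Otherwise $S(b_N)=1/\theta$ and $R(b_N)=F_N/q-1/\theta$. Solve \eqref{eq:riccati} to the left from these values, removing $F_i$ from $A$ once $q(R+S)$ has fallen to $F_i$. The point where $R$ vanishes is the origin, and this locates all the levels.

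\subsection{Three players and two equilibria: proof of Theorem~\ref{thm:three}}

Withdrawals made above a given level lower the marginal value of the stock at that level, while withdrawals made below it raise this value. We use this to build a cycle: player 1 withdraws if player 3 does, player 2 abstains if player 1 withdraws, and player 3 withdraws if player 2 abstains.

Let $\sigma^2=2$ and $q_1=q_2=q_3=2$. Let $\mu=1$ on $[0,2)$ and $\mu=-1$ on $[2,\infty)$. On $[0,2]$, the equation $v''+\mu v'=2v$ has the solutions
\[
\psi(x)=e^x-e^{-2x},\qquad\varphi(x)=2e^{4-2x}+e^{x-2}.
\]
Here $\psi(0)=0$, and $\varphi$ continues as the bounded solution $3e^{2-x}$ on $[2,\infty)$. Without withdrawals, a unit flow of utility has the value $V^0=\frac12(1-\varphi/\varphi(0))$. Put $p=(V^0)'>0$.

Let $g$ be bounded and supported in $(0,2)$. By variation of constants, the solution in $\cW$ of $v''+\mu v'-2v=g$ with $v(0)=0$ satisfies $v'(x)=\int K(x,\xi)g(\xi)\diff\xi$ on $[0,2]$, where
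\[
K(x,\xi)=-\frac{\psi'(x)\varphi(\xi)\Ind_{\{x<\xi\}}+\varphi'(x)\psi(\xi)\Ind_{\{x>\xi\}}}{\psi'(\xi)\varphi(\xi)-\psi(\xi)\varphi'(\xi)} .
\]
As $x,\xi\to1$, this bounded kernel tends to $-\lambda$ for $x<\xi$ and to $1-\lambda$ for $x>\xi$, where $\lambda\in(0,1)$ is given by
\[
\frac{1-\lambda}{\lambda}=-\frac{\varphi'(1)\psi(1)}{\varphi(1)\psi'(1)}=\frac{(4-e^{-3})(1-e^{-3})}{(2+e^{-3})(1+2e^{-3})}>\frac32 .
\]
Thus $\lambda<2/5$.

For small $h>0$, let $I_i=[1+(i-1)h,1+ih)$ and $f_i=(i+3)h^{-1}\Ind_{I_i}$. The masses of $f_1,f_2,f_3$ are $4,5,6$. For $M\subset\{1,2,3\}$, put
\[
\zeta_i^M(x)=\sum_{j\in M\cup\{i\}}\int K(x,\xi)p(\xi)f_j(\xi)\,\diff\xi .
\]
As $h\to0$, uniformly for $x\in I_i$,
\[
\frac{\zeta_i^{\{1,3\}}(x)-\zeta_i^{\{2\}}(x)}{p(1)}\longrightarrow
\begin{cases}
-\lambda(6-5)<0,&i=1,\\
4(1-\lambda)-6\lambda>0,&i=2,\\
(1-\lambda)(4-5)<0,&i=3.
\end{cases}
\]
Fix $h$ small, and let $\bar\zeta_i=\frac12(\zeta_i^{\{1,3\}}+\zeta_i^{\{2\}})$. There is $c_0>0$ such that, for $M=\{1,3\}$ and for $M=\{2\}$, we have on $I_i$
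\begin{equation}\label{eq:gap}
\zeta_i^M\leq\bar\zeta_i-c_0\ \text{ if }i\in M,\qquad\zeta_i^M\geq\bar\zeta_i+c_0\ \text{ if }i\notin M .
\end{equation}

For small $\varepsilon>0$, set $F_i=\varepsilon f_i$. Put $u_i(x,0)=1$ for $x\notin I_i$, and
\[
u_i(x,c)=1-\big(p(x)+\varepsilon\bar\zeta_i(x)\big)\big(F_i(x)-c\big)-\varepsilon\big(F_i(x)-c\big)^2,\qquad x\in I_i .
\]
These utilities are strictly concave in $c$, and $\bar u_i=1$. Assumptions~\ref{ass} hold with alternative (3)(b), $\bar x=2$ and $\pi=1$.

Let $M$ be $\{1,3\}$ or $\{2\}$. Consider the profile with $a_i=F_i$ for $i\in M$ and $a_i=0$ otherwise. By \eqref{eq:ode}, $v=V_i-V^0$ satisfies
\[
v''+\mu v'-2v=AV_i'+1-u_i(x,a_i)=(A_{-i}+F_i)p+Av'+O(\varepsilon^2),
\]
and the right side vanishes outside $I_1\cup I_2\cup I_3$. Since $A=O(\varepsilon)$, the kernel formula gives first $v'=O(\varepsilon)$ and then
\[
V_i'=p+\varepsilon\zeta_i^M+O(\varepsilon^2),
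\]
uniformly on $[0,2]$. On the other hand, $\partial_cu_i(x,c)=p(x)+\varepsilon\bar\zeta_i(x)+O(\varepsilon^2)$, uniformly for $x\in I_i$ and $0\leq c\leq F_i(x)$. By \eqref{eq:gap}, for small $\varepsilon$ the function $c\mapsto u_i(x,c)-cV_i'(x)$ is increasing if $i\in M$ and decreasing if $i\notin M$. Outside $I_i$, player $i$ has no choice. So \eqref{eq:best} holds, and both profiles are equilibria. \qed

\begin{remark}\label{rem:strict}
Keep these $\mu$ and $\sigma$, and take a single player with $q=2$ and $F=\Ind_{[0,1]}$. Let $V$ be the value of a unit flow of utility under the total rate $F$. The proof of Proposition~\ref{prop:increasing} gives $V'>0$. For the affine utility $u(x,c)=1-V'(x)(F(x)-c)$, every strategy has payoff $V$, by \eqref{eq:dynkin}. So Theorem~\ref{thm:two} needs some condition on players who are alone in their type.
\end{remark}

\appendix

\section{Finiteness and transversality}\label{app:linear}

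On $[0,n]$, the functions $\sigma$ and $1/\sigma$ and the drift in \eqref{eq:sde} are bounded. The equation without drift has a weak solution, unique in law, by the Engelbert--Schmidt theorem \cite[Section 5.5]{KS}. Girsanov's theorem gives the same for \eqref{eq:sde}, up to the exit from $(0,n)$. By the occupation times formula, $X$ spends no time in a Lebesgue-null set before $\tau_0$, and It\^o's formula holds for functions in $\cW$.

Fix $q_0$ with $r<q_0<\min_iq_i$. Let $\eta\geq0$ satisfy $(1+\eta)(r+\eta C_0^2/2)<q_0$. For large $C$, the increasing function $f_\eta(x)=C+(1+x)^{1+\eta}$ satisfies $\Gen_0f_\eta\leq q_0f_\eta$. So under every profile $e^{-q_0t}f_\eta(X_t)$, stopped at $\tau_0$, is a nonnegative supermartingale, and there is no explosion. Taking $\eta=0$, we get, for $q\in\{q_1,\dots,q_N\}$,
\begin{equation}\label{eq:finite}
\E_x\Big[\int_0^{\tau_0}e^{-qt}(1+X_t)\,\diff t\Big]\leq\frac{f_0(x)}{q-q_0}.
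\end{equation}
Taking $\eta>0$, we get
\[
\E_x\big[e^{-qT_n}(1+X_{T_n});T_n<\tau_0\big]\leq\max\big(n^{-\eta},e^{-(q-q_0)n}\big)f_\eta(x)\longrightarrow0 .
\]
Together with It\^o's formula up to $\tau_b\wedge T_n$, this proves Lemma~\ref{lem:linear}(1).

For part (2), consider $(\Gen_A-q)v_n=-g$ on $[0,n]$ with $v_n(0)=v_n(n)=0$. By It\^o's formula, any solution is the expected discounted integral of $g$ up to the exit from $(0,n)$. So this linear boundary value problem has at most one solution, and hence exactly one. By \eqref{eq:finite}, $|v_n(x)|\leq C(1+x)$ and $v_n\to v$ pointwise. The mean value theorem bounds $v_n'$ at one point of $[0,1]$. The equation and Gronwall's lemma then bound $v_n'$ and $v_n''$ on compact sets, uniformly in $n$, $A$ and $g$. So $v_n\to v$ in $C^1$ on compact sets, and $v\in\cW$ solves the equation with the same bounds. Uniqueness follows from \eqref{eq:dynkin}. \qed

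\section{Existence of an equilibrium}\label{app:existence}

We use a weak compactness argument in the spirit of \cite{BG}. The Kakutani--Fan--Glicksberg theorem \cite{Glicksberg} states that a correspondence from a nonempty compact convex subset of a Hausdorff locally convex space to itself has a fixed point if its values are nonempty and convex and its graph is closed.

Let $\mathcal K$ be the set of $(a_i,g_i)_{i\leq N}$ in $L^2([0,\infty),e^{-x}\diff x)^{2N}$ such that
\[
0\leq a_i\leq F_i,\qquad-C_0(1+x)\leq g_i\leq u_i(x,a_i).
\]
It is nonempty, bounded, closed and convex. So it is compact and metrizable in the weak topology. For $(a,g)\in\mathcal K$, let $U_i\in\cW$ solve $(\Gen_A-q_i)U_i=-g_i$ with $U_i(0)=0$.

Suppose that $(a^n,g^n)\to(a,g)$ weakly. By Lemma~\ref{lem:linear}(2), the corresponding functions $U_i^n$ are relatively compact in $C^1$ on compact sets, and every limit lies in $\cW$. The equation passes to the limit, since $A^n$ converges weakly and $(U_i^n)'$ converges locally uniformly along a subsequence. By uniqueness, $U_i^n\to U_i$ in $C^1$ on compact sets.

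Let $\Phi(a,g)$ be the set of $(\hat a,\hat g)\in\mathcal K$ such that
\[
\hat g_i-\hat a_iU_i'\geq H_i(x,U_i')\quad\text{for all }i .
\]
This set is convex. It is not empty: let $\hat a_i$ be the smallest maximizer and $\hat g_i=u_i(x,\hat a_i)$. Integrating the inequality against nonnegative test functions, and using the convergence just proved, shows that $\Phi$ has a closed graph. So $\Phi$ has a fixed point $(a,g)$, and at this point
\[
H_i(x,U_i')\leq g_i-a_iU_i'\leq u_i(x,a_i)-a_iU_i'\leq H_i(x,U_i').
\]
Hence $g_i=u_i(x,a_i)$, so that $U_i=V_i$, and \eqref{eq:best} holds. By Proposition~\ref{prop:hjb}, $a$ is an equilibrium. \qed

\end{document}
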